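\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\SQS}{\mathrm{SQS}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\RDSQS}{\mathrm{RDSQS}}
\newcommand{\mcDSQS}{\mathrm{mcDSQS}}

\begin{document}

\title{\bf Steiner Quadruple Systems with Minimum Colorable Derived Designs from Affine Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\mcDSQS(v)$ is a Steiner quadruple system of order $v$ in which every derived triple system has the least chromatic index possible for its order. It is an $\RDSQS(v)$ if all the derived systems are resolvable. Tan and Zhou proved that an $\RDSQS(2^{2m+1}+2)$ exists for $m\geq0$ and that an $\mcDSQS(2\cdot9^m+2)$ exists for $m\geq1$. We obtain both families from a single construction, which doubles the points of $\AG(m,4)$ or $\AG(m,9)$ and places one design on every line and another on every plane. The first family then needs only the $\SQS(10)$ and eight triples over $\F_{16}$. The second needs just one of the three tabulated designs on $20$ points in the original proof, which we give in full; a parity argument and a list of $48$ shifts replace the other tables. The applications to diameter perfect constant-weight codes and to large sets of Kirkman triple systems follow.
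\end{abstract}

\section{Introduction and preliminaries}

A \emph{Steiner system} $\mathrm S(t,k,v)$ consists of a set of $v$ points and a family of $k$-subsets, called \emph{blocks}, such that any $t$ points lie in exactly one block. An $\mathrm S(2,3,v)$ is a \emph{Steiner triple system} $\STS(v)$, and an $\mathrm S(3,4,v)$ is a \emph{Steiner quadruple system} $\SQS(v)$. For a family of blocks and a point $p$, the \emph{derived design} at $p$ consists of the sets $B\setminus\{p\}$, where $B$ is a block through $p$. Thus the derived designs of an $\SQS(v)$ are $\STS(v-1)$s.

A set of pairwise disjoint blocks is a \emph{partial parallel class} (PPC). If its blocks partition a set $Y$, it is a \emph{parallel class} (PC) of $Y$. A design is \emph{resolvable} if its blocks can be partitioned into PCs of its point set. An \emph{$r$-coloring} is a partition of the blocks into $r$ PPCs, and the \emph{chromatic index} $\chi'$ is the least such $r$. Every point of an $\STS(2n+1)$ lies in $n$ blocks. So $\chi'\geq n$, with equality exactly when the system is resolvable, and therefore
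\begin{equation}\label{bound}
\chi'\geq\begin{cases} n,&\text{if } 2n+1\equiv3\pmod 6,\\ n+1,&\text{if } 2n+1\equiv1\pmod 6.\end{cases}
\end{equation}
An $\STS(v)$ is \emph{minimum colorable} if no other $\STS(v)$ has smaller chromatic index. Any system attaining (\ref{bound}) is minimum colorable. Following \cite{TZ}, an $\mcDSQS(v)$ is an $\SQS(v)$ whose derived designs are all minimum colorable. An $\RDSQS(v)$ is an $\SQS(v)$ whose derived designs are all resolvable.

These systems have two applications. A \emph{large set of Kirkman triple systems} $\mathrm{LKTS}(v)$ is a partition of all triples of a $v$-set into resolvable $\STS(v)$s.

\begin{Theorem}[\cite{CZ,YK}]\label{lkts}
An $\RDSQS(v+1)$ gives an $\mathrm{LKTS}(3v)$.
\end{Theorem}

An $(n,M,d;w)_q$ code is a set of $M$ words of length $n$ and weight $w$ over $\Z_q$ with minimum Hamming distance $d$. It is \emph{diameter perfect} if it meets the code--anticode bound. Shi, Xia and Krotov \cite{SXK} showed that $(n,\frac14\binom n3,6;4)_q$ codes are diameter perfect. They expressed the least $q$ for which such a code exists, denoted $q_0'(3,4,n)$, as follows.

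\begin{Theorem}[{\cite[Theorem 5]{SXK}}]\label{codes}
For $n\equiv2,4\pmod 6$, the number $q_0'(3,4,n)-1$ is the least $r$ such that some $\SQS(n)$ has an $r$-coloring of each of its derived designs.
\end{Theorem}

They also found an $\mcDSQS(20)$. Tan and Zhou \cite{TZ} then proved that an $\RDSQS(2^{2m+1}+2)$ exists for all $m\geq0$ and that an $\mcDSQS(2\cdot9^m+2)$ exists for all $m\geq1$. Their proof uses separate recursive constructions for the two families, based on three kinds of colored candelabra systems. It starts from one design on $34$ points and three on $20$ points, for which fourteen colored derived designs are tabulated. It also uses earlier existence theorems for transversal designs with resolvable derived designs and for the structures called $2$-$\mathrm{RSQS}^*(4^n)$.

We give a shorter proof of both results. The orders are $2k^m+2$ with $k=4$ or $9$, and we build both families directly on $\AG(m,k)$. The only outside facts needed are the uniqueness of the $\STS(9)$ and the existence of the classical inversive planes.

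Our debts are as follows. Joining local colorings by filling the holes of a Kirkman frame is a standard method \cite{St,CZ}. The use of spherical geometry for $k=9$, and the separate treatment of the lines through one point, come from \cite{TZ}. The $\SQS(20)$ in Lemma~\ref{sqs20} and its colorings are also due to Tan and Zhou. We print them in full, so that no result of \cite{TZ} is assumed. The new steps are Lemma~\ref{plane4}, which removes all the tables and auxiliary theorems behind the first family; Construction~\ref{nine} with Lemma~\ref{shifts}, which lets a single $\SQS(20)$ serve on every line; and the parity argument in Lemma~\ref{ten}.

Section 2 gives the construction. Section 3 supplies its ingredients and derives the existence theorems and their applications. Section 4 contains a summary and two problems.

\section{Constructions}

Throughout, $k\in\{4,9\}$, and we put $e_4=1$ and $e_9=2$. For a set $U$, let $\wh U=U\times\Z_2$. We write $u$ for $(u,0)$ and $u'$ for $(u,1)$, and say that both points lie \emph{over} $u$. Let $S=\{\infty,\infty'\}$ consist of two further points. \emph{Priming} is the involution $p\mapsto p'$ that exchanges $u$ with $u'$ and $\infty$ with $\infty'$.

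An $\STS(2k+1)$ is \emph{good at} a block $T$ if its other blocks can be partitioned into $k-1$ \emph{main} PPCs and $e_k$ \emph{extra} PPCs, where the extra ones contain no point of $T$. A \emph{line design} of order $k$ is an $\SQS(2k+2)$ on $\wh L\cup S$, with $|L|=k$, such that
\begin{itemize}
\item[(L1)] $\{u,u',\infty,\infty'\}$ is a block for every $u\in L$;
\item[(L2)] for every $p\in\wh L$, the derived design at $p$ is good at $\{p',\infty,\infty'\}$.
\end{itemize}

Let $W=\AG(2,k)$ and $o\in W$. A set of triples of $\wh W$ is \emph{resolved around} $o$ if it can be partitioned into classes $R_W(L,j)$, where $L$ is a line through $o$ and $1\leq j\leq k-1$, such that $R_W(L,j)$ is a PC of $\wh W\setminus\wh L$. A \emph{plane design} of order $k$ is a set of quadruples of $\wh W$ such that
\begin{itemize}
\item[(P1)] each triple lying over three noncollinear points is in exactly one quadruple, and no other triple is in any;
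\item[(P2)] for every $o\in W$, the derived designs at $o$ and at $o'$ are resolved around $o$.
\end{itemize}

\subsection{Generic constructions}

\begin{Lemma}\label{fill}
Let $o$ be a point of $V=\AG(m,k)$, $m\geq1$. Consider an $\STS(2k^m+1)$ on $\wh{V\setminus\{o\}}\cup T$ having $T$ as a block. Suppose that it is the union of
\begin{itemize}
\item[$(1)$] an $\STS(2k+1)$ on $\wh{L\setminus\{o\}}\cup T$ that is good at $T$, for each line $L$ through $o$;
\item[$(2)$] a set of triples of $\wh W$ that is resolved around $o$, for each plane $W$ through $o$.
\end{itemize}
Then it attains the bound $(\ref{bound})$.
\end{Lemma}
\begin{proof}
Fix a line $L$ through $o$ and $1\leq j\leq k-1$. As $W$ runs over the planes containing $L$, the sets $W\setminus L$ are disjoint. So the $j$th main class on $L$ and the classes $R_W(L,j)$ together form a PPC. There are $(k^m-1)/(k-1)$ lines through $o$, so we get $k^m-1$ PPCs in this way.

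For $1\leq i\leq e_k$, the $i$th extra classes on all the lines through $o$ together form a PPC containing no point of $T$. Add $T$ to the first of these. All blocks are now colored with $k^m-1+e_k$ colors. This is $4^m$ for $k=4$ and $9^m+1$ for $k=9$, as required.
\end{proof}

\begin{Construction}\label{main}
Let $V=\AG(m,k)$, $m\geq1$. Place a line design on $\wh L\cup S$ for every line $L$ and a plane design on $\wh W$ for every plane $W$, taking each block $\{u,u',\infty,\infty'\}$ only once. The result is an $\SQS(2k^m+2)$ on $\wh V\cup S$ whose derived design at every point of $\wh V$ attains $(\ref{bound})$.
\end{Construction}
\begin{proof}
Given a triple, consider the points of $V$ over which its members in $\wh V$ lie. If there is only one such point $u$, the triple is in $\{u,u',\infty,\infty'\}$ and, by (L1) and (P1), in no other block. Otherwise these points span a unique line or plane. The triple is then covered exactly once, by the design placed there.

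For a point $p$ over $o\in V$, apply Lemma~\ref{fill} with $T=\{p',\infty,\infty'\}$. Its two hypotheses are (L2) and (P2).
\end{proof}

\subsection{Special considerations}

It remains to color the derived designs at $\infty$ and $\infty'$, which involve only the line designs. For $k=4$ no further condition is needed.

\begin{Construction}\label{four}
If there is a plane design of order $4$, then there is an $\RDSQS(2\cdot4^m+2)$ for every $m\geq1$.
\end{Construction}
\begin{proof}
Take an $\SQS(10)$ and call two of its points $\infty$ and $\infty'$. The four blocks through them split the other points into pairs, which we label $\{u,u'\}$. Every $\STS(9)$ is isomorphic to $\AG(2,3)$, so it is resolvable and hence good at each block. Thus we have a line design of order $4$, and Construction~\ref{main} applies.

Consider the derived design at $\infty$. On each line $L$ it induces an $\STS(9)$ on $\wh L\cup\{\infty'\}$, whose four PCs contain the four blocks $\{u,u',\infty'\}$, $u\in L$, one each. For fixed $u\in V$, take the PC containing $\{u,u',\infty'\}$ on every line through $u$. Their union is a PC of $\wh V\cup\{\infty'\}$, and these $4^m$ classes partition the blocks. The same argument applies at $\infty'$.
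\end{proof}

For $k=9$ we use one line design throughout, but choose its position on each line. Put $I=\{0,1,\ldots,8\}$ and regard $I$ as a subset of $\Z_{10}$. For $t\subseteq\wh I$ and $s\in\Z_{10}$, let $t+s=\{(i+s,\varepsilon):(i,\varepsilon)\in t\}\subseteq\wh{\Z_{10}}$.

\begin{Construction}\label{nine}
Suppose that there is a plane design of order $9$. Let $\mathcal B$ be a line design on $\wh I\cup S$ that is invariant under priming, and let $\mathcal D$ be the set of the $48$ triples $t\subseteq\wh I$ with $t\cup\{\infty\}\in\mathcal B$. Suppose that
\begin{itemize}
\item[$(1)$] the derived design of $\mathcal B$ at $\infty$ is good at $\{0,0',\infty'\}$;
\item[$(2)$] there are shifts $s(t)\in\Z_{10}$, $t\in\mathcal D$, and a partition of $\mathcal D$ into eight rows, such that in each row the triples $t+s(t)$ partition $\wh I$.
\end{itemize}
Then for every $m\geq1$ there is an $\SQS(2\cdot9^m+2)$ all of whose derived designs attain $(\ref{bound})$.
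\end{Construction}
\begin{proof}
Apply Construction~\ref{main} to $V=\F_9^m$. On each line $L$ we place the copy of $\mathcal B$ given by a bijection $I\to L$, keeping primes and the points of $S$ unchanged. If $L$ passes through the origin, choose any bijection sending $0$ to the origin.

Every other line lies in a unique plane $W$ through the origin. Identify the $\F_9$-space $W$ with $\F_{81}$ and take a primitive element $\theta$, so that $\F_9^*=\langle\theta^{10}\rangle$. The lines of $W$ through the origin are $L_i=\theta^i\F_9$, $i\in\Z_{10}$. Choose a line $M\neq L_9$ of $W$ parallel to $L_9$. For each $i\in I$ it meets $L_i$ in a single point $p_i\neq0$. The $80$ lines of $W$ missing the origin are $\theta^jM$, $j\in\Z_{80}$. On $\theta^jM$ we use the bijection $i\mapsto\theta^jp_i$.

Let $t\in\mathcal D$ and $s\in\Z_{10}$. The eight copies of $t$ on the lines $\theta^jM$ with $j\equiv s\pmod{10}$ are the multiples of one of them by $\F_9^*$. Hence they partition the set
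\[
\bigcup_{(i,\varepsilon)\in t+s}(L_i\setminus\{0\})\times\{\varepsilon\}.
\]
Now fix a row of $\mathcal D$ and $r\in\Z_{10}$. For each $t$ in the row, take its eight copies with $j\equiv s(t)+r\pmod{10}$. By (2), these $48$ triples form a PC of $\wh W\setminus\wh{L_{9+r}}$. As the row and $r$ vary, each copy of each $t$ occurs once, and each line through the origin is omitted by eight classes. So the copies of $\mathcal D$ on the lines $\theta^jM$ are resolved around the origin.

Let $o$ be the origin. The derived design at $\infty$ consists of these triples, for all $W$, and of the $\STS(19)$s on the lines through $o$, which contain all the blocks $\{u,u',\infty'\}$. By (1), Lemma~\ref{fill} applies with $T=\{o,o',\infty'\}$. Priming carries the resulting coloring to one of the derived design at $\infty'$.
\end{proof}

\section{Existence and applications}

\begin{Lemma}\label{plane4}
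There is a plane design of order $4$.
\end{Lemma}
\begin{proof}
Let $W=\F_{16}=\F_2(\alpha)$, where $\alpha^4=\alpha+1$, viewed as a plane over $\F_4$. The maps $(x,\varepsilon)\mapsto(\lambda x+\mu,\varepsilon+\delta)$, $\lambda\neq0$, form a group that is transitive on $\wh W$ and preserves collinearity. Take all images under this group of
\begin{gather*}
Q_1=\{0,1,\alpha^{11},(\alpha^3)'\},\qquad Q_2=\{0,\alpha^4,1',\alpha'\},\qquad Q_3=\{0,1,\alpha',(\alpha^4)'\},\\
Q_4=\{0,1,\alpha^2,\alpha^8\},\qquad Q_5=\{0,\alpha^2,1',(\alpha^8)'\}.
\end{gather*}
By transitivity it suffices to examine the derived design at $0$. Write $i$ and $i'$ for $\alpha^i$ and $(\alpha^i)'$, $i\in\Z_{15}$. Multiplication by $\alpha$ then adds $1$, and the lines through $0$ correspond to the residue classes modulo $5$.

We have $1+\alpha^{11}=\alpha^{12}$, $1+\alpha^3=\alpha^{14}$ and $\alpha^{11}+\alpha^3=\alpha^5$. Translating each point of $Q_1$ to $0$ therefore gives the first four base triples below. Each of $Q_2,\ldots,Q_5$ is an additive subgroup of $\F_{16}\times\Z_2$, and so gives just one base triple. The derived design consists of the translates of these eight triples modulo $15$.
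\[
\begin{array}{c|l|c|c|c|r|l}
&\text{base triple}&\text{unprimed}&\text{primed}&\text{mixed}&\text{shift}&\text{translate}\\\hline
Q_1&\{0,11,3'\}&4&&3,7&13&\{13,9,1'\}\\
Q_1&\{0,12,14'\}&3&&14,2&14&\{14,11,13'\}\\
Q_1&\{11,12,5'\}&1&&9,8&6&\{2,3,11'\}\\
Q_1&\{3',14',5'\}&&2,4,6&&3&\{6',2',8'\}\\
Q_2&\{4,0',1'\}&&1&11,12&3&\{7,3',4'\}\\
Q_3&\{0,1',4'\}&&3&1,4&8&\{8,9',12'\}\\
Q_4&\{0,2,8\}&2,6,7&&&4&\{4,6,12\}\\
Q_5&\{2,0',8'\}&&7&13,6&14&\{1,14',7'\}
\end{array}
\]
The middle columns list the differences, up to sign, of the unprimed pairs and of the primed pairs, and the differences $j-i$ of the pairs $\{i,j'\}$. For each of the three kinds, every difference not divisible by $5$ occurs once and no other difference occurs. This proves (P1).

The triples in the last column partition $(\Z_{15}\setminus\{0,5,10\})\times\Z_2$. The $15$ translates of this class use each derived triple once and omit each line through $0$ three times. This proves (P2).
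\end{proof}

\begin{Theorem}\label{first}
For every $m\geq0$ there is an $\RDSQS(2^{2m+1}+2)$.
\end{Theorem}
\begin{proof}
For $m=0$ take the $\SQS(4)$. For $m\geq1$ combine Construction~\ref{four} and Lemma~\ref{plane4}.
\end{proof}

\begin{Corollary}
For every $m\geq0$ there is an $\mathrm{LKTS}(3\cdot2^{2m+1}+3)$.
\end{Corollary}
\begin{proof}
Combine Theorems~\ref{lkts} and~\ref{first}.
\end{proof}

Large sets of all admissible orders have since been announced; see \cite{WZC}.

We turn to $k=9$. The design in the next lemma is the one tabulated in \cite[Lemma 3.7]{TZ}. Viewing it as a doubled $\SQS(10)$ lets us resolve its derived designs without tables.

\begin{Lemma}\label{ten}
Let $|C|=10$. There is a set of quadruples of $\wh C$ that covers once each triple lying over three distinct points, covers no other triple, and has the following property: the derived design at any point over $u\in C$ splits into eight PCs of $\wh{C\setminus\{u\}}$.
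\end{Lemma}
\begin{proof}
Let $C=\Z_{10}$, and take the translates of $\{0,1,2,6\}$, $\{0,1,3,4\}$ and $\{0,2,4,7\}$. Give parity $1$ to the translates of $\{0,2,4,7\}$ and parity $0$ to the other blocks. The derived design at $0$ is $\AG(2,3)$, so this is an $\SQS(10)$. Its four PCs, with the triples of parity $1$ underlined, are
\[
\{126,\ 489,\ \underline{357}\},\quad\{134,\ \underline{258},\ 679\},\quad\{159,\ \underline{247},\ \underline{368}\},\quad\{178,\ 239,\ 456\}.
\]
Two of them have odd total parity and two have even total parity.

Replace each block $\{x_1,x_2,x_3,x_4\}$ by the eight quadruples $\{(x_i,\varepsilon_i):1\leq i\leq4\}$ for which $\sum\varepsilon_i$ is the parity of the block. The covering properties are immediate. By cyclic symmetry we need only consider the derived design at $(0,\varepsilon)$. It consists of the four lifts of each line of $\AG(2,3)$ that have a prescribed parity. For $\varepsilon=1$ all the parities above are reversed, so in either case two PCs are odd and two are even.

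Pair each odd PC with an even one. Regard the lines of one such pair as the rows and columns of a $3\times3$ grid, with prescribed parities $r_i$ and $c_j$. Since $\sum r_i=\sum(c_j+1)$, there is a matrix $A$ over $\Z_2$ with row sums $r_i$ and column sums $c_j+1$. Let $J$ be the all-one matrix. Lift the rows of the grid according to $A$ and the columns according to $A+J$. These six lifts have the prescribed parities and partition the $18$ points.

Write $J=P_1+P_2+P_3$ as a sum of disjoint permutation matrices, and repeat this with $A$ replaced by each $A+J+P_i$. On any row or column, the matrices $J+P_i$ give the three nonzero vectors of even weight. So the four resulting PCs use each lift of each of the six lines once. The two pairs give eight PCs.
\end{proof}

\begin{Lemma}\label{plane9}
There is a plane design of order $9$.
\end{Lemma}
\begin{proof}
The classical inversive plane of order $9$ is an $\mathrm S(3,10,82)$ on $W\cup\{*\}$ whose derived design at $*$ is $W=\AG(2,9)$; see \cite[Chapter 6]{De}. Call its blocks missing $*$ \emph{circles}. Three noncollinear points of $W$ lie on a unique circle, and three collinear points lie on none. So (P1) holds if we place the design of Lemma~\ref{ten} on $\wh C$ for every circle $C$.

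Fix $o\in W$. The derived design of the inversive plane at $o$ is an affine plane of order $9$. Its lines through $*$ are the sets $(L\setminus\{o\})\cup\{*\}$, where $L$ is a line of $W$ through $o$. Its other lines are the sets $C\setminus\{o\}$, where $C$ is a circle through $o$. By parallelism, these circles fall into ten families of eight, one for each $L$, and the sets $C\setminus\{o\}$ in the family of $L$ partition $W\setminus L$. At either point over $o$, let $R_W(L,j)$ be the union of the $j$th PCs given by Lemma~\ref{ten} on these eight circles. This proves (P2).
\end{proof}

The next design is that of \cite[Lemma 3.5]{TZ}, with its point $x\in\Z_{18}$ renamed $(x\bmod9,\ x\bmod2)$. We write triples without braces, so that $1'46'$ means $\{1',4,6'\}$.

\begin{Lemma}\label{sqs20}
There is a line design $\mathcal B$ on $\wh I\cup S$ that is invariant under priming and whose derived design at $\infty$ is good at $\{0,0',\infty'\}$.
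\end{Lemma}
\begin{proof}
Let $G$ be the group of order $6$ generated by priming and by the map $i\mapsto i+3\pmod9$, which keeps primes and fixes $S$ pointwise. Every point of $\wh I$ is sent into $\{0,1,2\}$ by a unique element of $G$. Appendix A lists a set $\mathcal B_p$ of triples for each $p\in\{0,1,2\}$. Let $\mathcal B$ consist of the images under $G$ of the blocks $\{p,p',\infty,\infty'\}$ and $\{p\}\cup t$, $t\in\mathcal B_p$. Two facts are read from the lists.

First, $\mathcal B_p$ together with $\{p',\infty,\infty'\}$ covers each pair of points other than $p$ once. Second, if $t\in\mathcal B_p$ and $y\in t\cap\wh I$, then the element of $G$ sending $y$ into $\{0,1,2\}$ sends $\{p\}\cup t$ to a block listed at the image of $y$. For example, $1'46'\in\mathcal B_0$ gives $0'4'6\in\mathcal B_1$, $3'67'\in\mathcal B_1$ and $3'47'\in\mathcal B_0$.

The second fact shows that $\mathcal B$ has no further blocks through $0$, $1$ or $2$. Since every triple meets $\wh I$, the first then shows that $\mathcal B$ is an $\SQS(20)$. The appendix also lists $\mathcal B_\infty$, the derived design at $\infty$ without $\{0,0',\infty'\}$. In each of the four lists, the first eight rows are main classes and the last two are extra classes. The group $G$ transfers the first three colorings to all points of $\wh I$.
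\end{proof}

\begin{Lemma}\label{shifts}
The design $\mathcal B$ of Lemma~$\ref{sqs20}$ satisfies condition $(2)$ of Construction~$\ref{nine}$.
\end{Lemma}
\begin{proof}
The set $\mathcal D$ consists of the triples of $\mathcal B_\infty$ not containing $\infty'$. Each appears once below, in the form $t+s(t)$.
\[
\begin{array}{rrrrrr}
0'1'2'+0&34'5+0&67'8+0&0'3'7+3&25'8'+0&036+1\\
3'4'5'+7&045+0&015'+1&3'56+2&1'78'+6&02'7'+6\\
4'68'+6&0'46'+6&45'7'+0&1'56'+2&06'8+5&247+4\\
2'3'4+8&0'5'6+8&0'57'+5&12'4'+2&01'2+6&157+0\\
0'4'8+0&23'7'+8&2'36'+0&1'35'+2&04'7+4&378+9\\
258+8&2'67+5&0'23+2&0'18'+6&13'6'+7&1'4'7'+4\\
6'7'8'+4&1'46+4&348'+9&5'6'7+8&24'6'+2&126+5\\
03'8'+3&2'58'+0&2'5'8+8&1'3'8+4&137'+7&148+3
\end{array}
\]
After addition modulo $10$, every row contains each of $0,0',\ldots,8,8'$ once.
\end{proof}

\begin{Theorem}\label{second}
For every $m\geq1$ there is an $\mcDSQS(2\cdot9^m+2)$.
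\end{Theorem}
\begin{proof}
Apply Construction~\ref{nine} with Lemmas~\ref{plane9}, \ref{sqs20} and~\ref{shifts}.
\end{proof}

\begin{Theorem}
The least $q$ for which a diameter perfect $(n,\frac14\binom n3,6;4)_q$ code exists is
\begin{itemize}
\item[$(1)$] $n/2$, if $n=2^{2m+1}+2$ with $m\geq0$;
\item[$(2)$] $n/2+1$, if $n=2\cdot9^m+2$ with $m\geq1$.
\end{itemize}
\end{Theorem}
\begin{proof}
In Theorems~\ref{first} and~\ref{second} every derived design attains the bound (\ref{bound}), which is $n/2-1$ and $n/2$ respectively. Now apply Theorem~\ref{codes}.
\end{proof}

\section{Summary and open problems}

Both infinite families of \cite{TZ} come from placing designs on the lines and planes of a doubled affine space, and all colorings but the easy ones in Construction~\ref{four} come from Lemma~\ref{fill}. The proof for $\RDSQS(2^{2m+1}+2)$ rests on the eight triples of Lemma~\ref{plane4}. The proof for $\mcDSQS(2\cdot9^m+2)$ still rests on one tabulated $\SQS(20)$, for which we have no conceptual construction. The separate examples of orders $26$ and $32$ in \cite{TZ} belong to neither family and are not treated here. Two problems remain.
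\begin{itemize}
\item[(1)] Find a line design satisfying the hypotheses of Construction~\ref{nine} whose automorphism group is transitive on $\wh I$. Two of the four lists in Appendix A could then be dropped.
\item[(2)] Find line and plane designs over other fields. Order $25$, for example, would begin with an $\RDSQS(52)$.
\end{itemize}

\appendix
\section{The derived designs in Lemma~\ref{sqs20}}

Each row is a PPC. The block $\{p',\infty,\infty'\}$ is omitted from $\mathcal B_p$ for $p=0,1,2$, and $\{0,0',\infty'\}$ is omitted from $\mathcal B_\infty$. The last two rows of each list contain no point of the omitted block.

{\small
\[
\begin{array}{lllllll}
\mathcal B_0:&1'46'&0'22'&3'8'\infty&35'8&4'6\infty'&577'\\
&1'4'5'&12\infty'&3'47'&678'&6'8\infty&0'35\\
&1'8\infty'&233'&45\infty&5'67'&0'17&2'4'8'\\
&278&2'3'\infty'&0'44'&55'8'&36\infty&16'7'\\
&11'5&266'&0'3'5'&2'48&37'\infty'&4'7\infty\\
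&1'38'&245'&13'4'&0'68&2'7'\infty&56'\infty'\\
&0'1'7'&3'6'7&48'\infty'&15'\infty&2'56\\
&1'2\infty&5'7\infty'&4'7'8&0'6'8'&12'3\\\cline{2-7}
&1'2'7&27'8'&3'58&146&34'6'\\
&1'3'6&24'5&347&2'5'6'&188'
\end{array}
\]
\[
\begin{array}{lllllll}
\mathcal B_1:&0'2'\infty'&33'4&24'8&57\infty&1'66'&5'7'8'\\
&0'36'&2'3'7&1'44'&568'&05'\infty&7'8\infty'\\
&0'4'6&1'22'&37'\infty&3'5\infty'&45'6'&088'\\
&0'8'\infty&2'47'&1'38&03'4'&26'7&5'6\infty'\\
&2'4'\infty&38'\infty'&56'8&1'77'&046&23'5'\\
&0'1'5'&2'6'8'&367&4'57'&02\infty'&48\infty\\
&0'27'&2'68&34'5'&01'5&3'6'\infty&47\infty'\\
&0'45&02'3&4'6'\infty'&5'78&1'3'8'&26\infty\\\cline{2-7}
&00'7&2'55'&248'&3'67'\\
&0'3'8&235&4'78'&06'7'
\end{array}
\]
\[
\begin{array}{lllllll}
\mathcal B_2:&033'&1'4\infty'&2'5'6&58\infty&0'4'8'&16'7\\
&045'&3'7'\infty&368'&14'8&0'7\infty'&2'56'\\
&07'8'&11'2'&3'57&44'6&5'8\infty'&0'3\infty\\
&01\infty'&1'55'&3'88'&2'34&677'&4'6'\infty\\
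&078&1'37'&2'3'4'&0'5'6'&16\infty&58'\infty'\\
&1'6'8'&13'5'&47\infty&0'56&2'7'8&34'\infty'\\
&00'2'&1'4'7&3'6\infty'&457'&5'8'\infty&36'8\\
&01'\infty&0'48&6'7'\infty'&135&2'78'\\\cline{2-7}
&04'5&1'68&3'46'&35'7&0'17'\\
&066'&0'1'3'&148'&4'5'7'
\end{array}
\]
\[
\begin{array}{lllllll}
\mathcal B_\infty:&04'7&258&2'3'4&0'5'6&6'7'8'&11'\infty'\\
&015'&1'78'&0'46'&67'8&34'5&22'\infty'\\
&02'7'&1'46&25'8'&0'4'8&157&33'\infty'\\
&036&1'56'&23'7'&2'5'8&0'18'&44'\infty'\\
&01'2&0'3'7&148&4'68'&2'36'&55'\infty'\\
&03'8'&1'35'&247&0'57'&12'4'&66'\infty'\\
&06'8&0'1'2'&126&3'4'5'&348'&77'\infty'\\
&045&1'4'7'&0'23&13'6'&2'67&88'\infty'\\\cline{2-7}
&24'6'&3'56&45'7'&378\\
&1'3'8&5'6'7&137'&2'58'
\end{array}
\]
}

\end{document}
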